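# Shock structures independent of the system size for the Kuramoto-Sivashinsky equation with large boundary values

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kuramoto-Sivashinsky equation with boundary values $\mp U$ is studied analytically. We prove that, above a threshold of $U$ that does not depend on the system size, every initial condition develops into a single shock with exponential tails. The shock drifts exponentially slowly and therefore appears in the time averaged pattern. Its effective diffusion constant is of order $U^{2/3}$, uniformly in the system size.

PACS numbers: 05.45.-a, 47.54.+r

---

Spatiotemporal chaos in a bounded container often has a regular time average, both in experiments [1] and in the Kuramoto-Sivashinsky equation [2]. Sakaguchi [3] simulated

$$u_t=-u_{xx}-u_{xxxx}+uu_x,\qquad 0<x<L, \tag{1}$$

with the boundary conditions

$$u(0,t)=-U,\quad u(L,t)=U,\quad u_x(0,t)=u_x(L,t)=0. \tag{2}$$

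He found a chaotic state with a shocklike average for $1.3<U<1.6$, and estimated an effective diffusion constant from it. For larger $U$ he found a stationary shock, which he explained by the linear absolute stability of $u=\pm U$ for $U>1.622$. These results rest on a few initial conditions and system sizes. Linear absolute stability also does not exclude that disturbances of finite amplitude resist the inflow [4].

Mean profiles for incoming boundary conditions were later calculated with a closure approximation [5]. On the infinite line, the stationary shock of large height is unique [6], and its stability has been studied for small perturbations [7]. For large data, the available estimates deteriorate with the size or with time. For period $L$, averaged derivatives are bounded by powers of $\log L$ [8], and $\|u\|_{L^2}$ is eventually bounded by $CL^{5/6}$ [9]. On the line, solutions of finite energy satisfy $|u|=O((\log t)^{13})$ [10]. We know of no earlier proof that an inflow of fixed strength removes the chaos from arbitrarily long systems. We give such a proof, for all initial conditions.

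For $u(\cdot,0)\in L^2$, the standard Galerkin theory [11] gives a unique global solution, which is continuous in $L^2$ and smooth for $t>0$. We write $u_{\rm rms}=L^{-1/2}\|u(\cdot,0)\|_{L^2}$ and

$$\bar u(x)=\frac1{t_2-t_1}\int_{t_1}^{t_2}u(x,t)\,dt .$$

**Theorem.** *Fix $0<a<1/2$. There are positive constants $U_0,C,c$, depending only on $a$, with the following properties. Let $U\ge U_0$, $L\ge1$ and $u(\cdot,0)\in L^2$ be arbitrary, and put*

$$\sigma=aU^{1/3},\qquad t_0=C\,\frac LU\Big(1+\frac{u_{\rm rms}}U\Big).$$

*(i) There is a Lipschitz function $X(t)\in(0,L)$ such that, for $t\ge t_0$,*

$$|u(x,t)-U\,{\rm sgn}(x-X(t))|\le CUe^{-\sigma|x-X(t)|},\qquad |X'(t)|\le CUe^{-\sigma d(t)}\ \text{ a.e.}, \tag{3}$$

*where $d=\min(X,L-X)$.*

*(ii) If $t_1\ge t_0$ and $0<t_2-t_1\le cU^{-4/3}e^{\sigma d(t_1)}$, then*

$$|\bar u(x)-U\,{\rm sgn}(x-X(t_1))|\le CUe^{-\sigma|x-X(t_1)|},\qquad cU^{4/3}\le\max_x\bar u_x\le CU^{4/3}. \tag{4}$$

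*If the initial condition is odd about $L/2$, as is the piecewise linear one in [3], then $X=L/2$ and (4) holds for every $t_2>t_1$.*

*(iii) If $u(L,t)=U$ is replaced by $u(L,t)=-U$, the constant solution attracts every solution: $|u+U|\le CU\exp[-cU^{4/3}(t-t_0)]$ for $t\ge t_0$.*

The bound $a<1/2$ is the natural one. The oscillating stationary tails of the equation linearized about $\pm U$ decay at a rate asymptotic to $U^{1/3}/2$.

The proof uses an energy whose weight is a function of the height $h=\int u\,dx$. Subtracting a background step from $u$ goes back to [12]. Testing the Burgers energy balance with a function of the height produces a quartic term, a form of the div-curl argument used in [13]. Weights built from the height are applied to the linearized equation in [10]. The new point is a weight for which the fully nonlinear fourth-order estimate closes without any bound on the amplitude.

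We first replace $x,t,u$ by $U^{-1/3}x$, $U^{-4/3}t$, $Uu$. The equation becomes

$$u_t=uu_x-\varepsilon u_{xx}-u_{xxxx},\quad 0<x<\ell,\qquad \varepsilon=U^{-2/3},\quad \ell=U^{1/3}L, \tag{5}$$

with boundary values $\mp1$. Taking $U_0$ large makes $\varepsilon$ small and $\ell$ large. Below, $\|\cdot\|$ is the $L^2$ norm, and constants never depend on $\varepsilon$, $\ell$ or the solution. The height is defined by

$$h_x=u,\qquad h_t=\tfrac12u^2-\varepsilon u_x-u_{xxx},\qquad h(0,0)=0 .$$

We put $M=\ell(1+u_{\rm rms})$ in the new units, so that $|h(x,0)|\le M$.

If $\rho$ is smooth, $\rho(0)=0$, and $\rho$ vanishes near $x=\ell$, integration by parts gives

$$\frac d{dt}\int\rho h=-\rho''(0)+\int\Big[\tfrac12\rho u^2+(\rho'''+\varepsilon\rho')u\Big]. \tag{6}$$

Fix a smooth, symmetric, nonnegative bump of integral 1 with support in $(0,1)$. For a unit interval $J\subset[0,\ell]$, let $H_J(t)$ be the mean of $h$ against this bump translated to $J$. By (6), for either sign,

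$$|H_J'-\tfrac12|\le C\big(\|u\pm1\|_{L^2(J)}+\|u\pm1\|^2_{L^2(J)}\big). \tag{7}$$

We fix $0<\eta\le1/4$ such that $\|u\pm1\|_{L^2(J)}\le\eta$ implies $H_J'\ge1/4$.

The height will be compared with a level that rises at speed at least $1/5$. The boundary raises the height faster than $1/5$, whatever happens in the interior.

**Lemma 1.** *For small $\varepsilon$ and large $\ell$, $\ \max_xh(x,t)\ge-M+(\frac15+\frac1{300})t$.*

*Proof.* Let $\chi$ be a smooth cutoff equal to 1 on $[0,1/4]$ and to 0 on $[1/2,\infty)$. Take

$$\rho=\chi(x/\ell)^6\big[x+(\tfrac12+\tfrac\varepsilon6)x^2\big]e^{-x}.$$

Completing the square in (6) gives

$$\frac d{dt}\int\rho h\ge-\rho''(0)-\int_{\rho>0}\frac{(\rho'''+\varepsilon\rho')^2}{2\rho}.$$

Since $\rho'''(0)+\varepsilon\rho'(0)=0$, the last integrand is at most $C(1+x)^2e^{-x}$. We may therefore pass to the limit $\varepsilon\to0$, $\ell\to\infty$ on the right side and in $\int\rho$. In this limit $\rho''(0)=-1$ and $\int\rho=2$. Using $2+x\ge3x^{1/3}$, we also have

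$$\int_0^\infty\frac{(\rho''')^2}{2\rho}=\int_0^\infty\frac{x(4-x)^2e^{-x}}{4(2+x)}\le\frac1{12}\int_0^\infty x^{2/3}(4-x)^2e^{-x}=\frac{16}{27}\Gamma(\tfrac53)<\frac{16}{27}.$$

The limiting lower bound on the speed of $\int\rho h/\int\rho$ thus exceeds $\frac{11}{54}=\frac15+\frac1{270}$. ∎

Next we define the weight. Let $\theta_0$ be smooth, positive and nondecreasing, with

$$\theta_0(s)=1\quad(s\ge0),\qquad \theta_0(s)=\frac2{|s|}+\frac2{|s|\log|s|}\quad(s\le-10).$$

For $0<\lambda\le1/20$ put $\theta(s)=\lambda\theta_0(\lambda s)$ and $\phi(s)=\exp\int_0^s\theta$. Then $\phi=e^{\lambda s}$ for $s\ge0$, and $\phi$ is a fixed multiple of $(\lambda s\log|\lambda s|)^{-2}$ for $\lambda s\le-10$. With $C$ independent of $\lambda$,

$$\theta\le\lambda,\qquad|\theta'|\le C\theta^2,\qquad\theta\le C\lambda\phi^{2/5},\qquad\phi\ge e^{\lambda s}. \tag{8}$$

The logarithm is included so that both of the following hold:

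$$\frac{\phi(s)}{\theta(s)}\le C_\lambda f(|s|)\quad(s\le0),\qquad\int_{-\infty}^0\sqrt\phi\,ds=\infty. \tag{9}$$

Here $f(r)=(2+r)^{-1}\log^{-2}(2+r)$ is decreasing and integrable on $[0,\infty)$. To localize in space we use

$$\psi(x)=\mu(\sqrt{1+x^2}-1),\qquad\mu=1/1080 .$$

Let $p(x)$ be a translate of a fixed smooth monotone step, equal to $-1$ to the left of a unit interval $K\subset[0,\ell]$ and to $1$ to its right. Then $v=u-p$ and $v_x$ vanish at both boundaries. For $y\in[0,\ell]$ and a locally Lipschitz level $m(t)$ with $m'\ge1/5$, put

$$s=h-m(t)-\psi(x-y),\qquad w=\phi(s),\qquad\theta=\theta(s),$$

$$F_y=\frac12\int wv^2,\qquad N=\int\theta wv^2(1+v^2).$$

**Lemma 2.** *If $\lambda$ and $\varepsilon$ are below absolute constants, then at almost every time at which $F_y\le1$,*

$$F_y'\le-\frac\mu2N+C\varepsilon+C\int_K\frac w\theta. \tag{10}$$

*Proof.* Constants in this proof are independent of $\lambda$. We have $F_y'=T_1+T_2+T_4$, where

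$$T_1=\int\big[\tfrac12\theta wv^2(\tfrac12u^2-m')+wvuu_x\big],$$

$$T_2=-\varepsilon\int\big[wvu_{xx}+\tfrac12\theta wv^2u_x\big],\qquad T_4=-\int\big[wvu_{xxxx}+\tfrac12\theta wv^2u_{xxx}\big].$$

In $T_1$ we use $vuu_x=(v^3/3+pv^2/2)_x+p'(v^2/2+pv)$ and $w_x=\theta w(v+p-\psi')$. This gives

$$T_1=-\int\theta wv^2Q+\int_Kwp'\Big(\frac{v^2}2+pv\Big),\qquad Q=\frac{(v+2p)^2}{12}+\frac{m'}2-\frac{p^2}{12}-\psi'\Big(\frac v3+\frac p2\Big).$$

Now $m'/2-p^2/12\ge1/60$ and $1+v^2\le9+2(v+2p)^2$. The first three terms of $Q$ therefore add up to at least $(1+v^2)/540$. The last term is at most $\mu(1+v^2)$ in absolute value, so $Q\ge\mu(1+v^2)$. On $K$ we use $C(1+v^2)\le\frac\mu4\theta v^4+C'/\theta$, and obtain

$$T_1\le-\frac{3\mu}4N+C\int_K\frac w\theta. \tag{11}$$

For the other terms, put $g=\theta\sqrt{1+v^2}$ and

$$E=\int wv_{xx}^2,\quad G=\int wg^2v_x^2,\quad B=\int wg^4v^2,\quad P=G+B+\lambda N .$$

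Integration by parts gives

$$T_4=-\int(wv_{xx}+r)(v_{xx}+p''),\qquad r=2w_xv_x+w_{xx}v-(\tfrac12\theta wv^2)_x .$$

Let $z=\sqrt w\,v$. From (8), $|s_x|\le|v|+2$ and $|s_{xx}|\le|v_x|+C$, we get

$$\frac{|r|}{\sqrt w}+|z_{xx}-\sqrt w\,v_{xx}|\le C\sqrt w\,\big(g|v_x|+g^2|v|+\theta|v|\big).$$

The square of the right side has integral at most $CP$. Hence

$$T_4\le-\frac E2+CP+C\int_Kw,\qquad T_2\le C\varepsilon\Big(1+E+G+\int_Kw\Big),\qquad\|z_{xx}\|^2\le C(E+P). \tag{12}$$

It remains to bound $P$. We write $G=\int w\theta^2(v+v^3/3)_x\,v_x$ and integrate by parts. This gives $G\le\sqrt{BE}+C\sqrt{BG}$, and so

$$G\le2\sqrt{BE}+CB. \tag{13}$$

Next, $B\le2\lambda^3N+2\int\theta^4wv^6$. By the third inequality of (8),

$$\theta^4wv^6=(\theta wv^4)^{2/3}(\theta^{10}wv^{10})^{1/3}\le C\lambda^{10/3}(\theta wv^4+z^{10}).$$

Since $z$ and $z_x$ vanish at the boundaries,

$$\max z^2\le\|z\|\|z_x\|,\qquad\|z_x\|^2\le\|z\|\|z_{xx}\|. \tag{14}$$

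Thus $\int z^{10}\le\|z\|^8\|z_{xx}\|^2\le16\|z_{xx}\|^2$, because $\|z\|^2=2F_y\le2$. With (12) and (13), this yields $B\le C\lambda^3(N+E+B)$.

For small $\lambda$ it follows that $B\le C\lambda^3(N+E)$, and then $P\le C\lambda(N+E)$ by (13). Adding (11) and (12) and taking $\lambda$ and $\varepsilon$ small proves (10). ∎

From now on $\lambda$ is fixed, and $\delta=\eta^2/4$. We now choose the level and the step. Let $R>2$ and $b\in[R,\ell-R]$, and put $I=[b-R,b+R]$. Define

$$m(t)=\frac t5+\max\Big\{m_0,\ \max_{x\in I,\ 0\le\tau\le t}\Big(h(x,\tau)-\frac\tau5\Big)\Big\}. \tag{15}$$

Then $m'\ge1/5$, and $h\le m$ on $I$. The step is placed at the end of $I$ farther from $y$. That is, $K=[b+R-1,b+R]$ for $y\le b$, and $K=[b-R,b-R+1]$ for $y\ge b$. At $y=b$ we keep both functionals.

At any time at which $F_y\le\delta$ for all $y$, the following three statements hold. So do the mirror images of (A) and (B) for $y\ge b$, with $u-1$ in place of $u+1$.

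**(A)** *If $y\le b$ and $h(y)\ge m-5$, the $L^2$ norm of $u+1$ on $[y-1,y+1]\cap[0,\ell]$ is at most $\eta$.*

To see this, take the largest subinterval containing $y$ on which $s\ge-10$. There $w\ge1/2$ and $v=u+1$, so the integral of $(u+1)^2$ over it is at most $4\delta=\eta^2$. Hence $|s-s(y)|\le1+\eta+\mu<2$ on it. Since $s(y)\ge-5$, the subinterval is the whole interval.

**(B)** *Under the same hypothesis, $h(x)-h(x')\ge\frac34(x'-x)-1$ for $0\le x\le x'\le y$.*

Indeed, (A) gives $h(y-1)\ge h(y)+3/4$ if $y\ge1$, so (A) applies successively at $y-1,y-2,\dots$. This partitions $[0,y]$ into unit intervals and one remainder, on each of which $\int|u+1|\le1/4$. The interval $[x,x']$ overlaps at most $x'-x+2$ of them.

**(C)** *If $\max h\ge m+2\ell+2$, then $\max h-\min h<2\ell+2$.*

Any point is reached from the maximum in at most $\ell+1$ steps of length at most 1. By (A) or its mirror image, each step changes $h$ by less than 2, so the hypothesis of (A) holds throughout.

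**Lemma 3.** *There are absolute constants $R$ and $C_0>1$ such that, for $m_0=C_0M$ and small $\varepsilon$, $F_y(t)\le\delta$ for all $b$, $y$ and $t\ge0$.*

*Proof.* Initially $F_y\le\frac12\phi(M-m_0)M^2\le C(C_0-1)^{-2}$, which is at most $\delta/2$ for large $C_0$.

Consider a time interval $[0,T]$ on which all $F_y\le\delta$. We claim that, for each $y$,

$$\int_{s<0}f(|s|)\,dx\le C, \tag{16}$$

with $C$ independent of $R$.

Let $\xi$ be the largest point of $[0,b]$ with $h\ge m$, if there is one. By (B), $s(x')\le s(x)-(x'-x)/2+1$ for $x\le x'\le\xi$. If the set $\{x\le\xi:s<0\}$ is nonempty and $x_1$ is its infimum, then $|s(x)|\ge(x-x_1)/2-1$ on this set. Its contribution to (16) is therefore bounded. The corresponding interval next to $x=\ell$ is treated in the same way. At all other points $h<m$, so $|s|\ge\psi(x-y)\ge\mu(|x-y|-1)$. This proves (16).

We split $F_y$ into the parts $s\ge0$ and $s<0$. By the Schwarz inequality, (9) and (16),

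$$2F_y\le\frac N\lambda+\sqrt N\Big(\int_{s<0}\frac w\theta\Big)^{1/2}\le C(N+\sqrt N).$$

Hence $F_y\ge\delta/2$ implies $N\ge c_1$, where $c_1>0$ is independent of $R$.

On $K$ we have $h\le m$ and $|x-y|\ge R-1$, so $\int_Kw/\theta\le Cf(\mu(R-2))$. For large $R$ and small $\varepsilon$, (10) now gives $F_y'<0$ at almost every time in $[0,T]$ at which $F_y\ge\delta/2$. Thus $F_y\le\delta/2$ on $[0,T]$. The continuous function $\max_yF_y$ can therefore never reach $\delta$. ∎

We now show that the height catches up with the level, and that the flat regions then fill the system.

**Lemma 4.** *There is a time $t_*=CM$ such that, for each $t\ge t_*$, some $b(t)\in[R,\ell-R]$ satisfies*

$$\int e^{\lambda|x-b(t)|/2}\,\big[u-{\rm sgn}(x-b(t))\big]^2dx\le C. \tag{17}$$

*Proof.* First let $b$ be arbitrary, and put $t_*=300(C_0+5)M$. Suppose that $m(t)=m_0+t/5$ at some $t\ge t_*$. Lemma 1 then gives $\max h\ge m+4M\ge m+2\ell+2$. By (C), $h>m$ everywhere, which contradicts $h\le m$ on $I$.

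For $t\ge t_*$, the maximum in (15) is therefore attained at some $y\in I$ and $\tau\in(0,t]$. Consequently $m(t')=h(y,\tau)+(t'-\tau)/5$ for $\tau\le t'\le t$. Take a unit interval $J$ containing $y$. As long as $h(y,t')\ge m(t')-5$, (A) and (7) give $|H_J-h(y,t')|\le2$ and $H_J'\ge1/4$. It follows that

$$h(y,t')\ge h(y,\tau)-4+\tfrac14(t'-\tau)\ge m(t')-4 .$$

By continuity this holds up to $t'=t$. Hence, for every $b$,

$$\max_Ih(\cdot,t)\ge m(t)-4. \tag{18}$$

Now fix $t$ and consider the continuous function

$$\Delta(b)=\max_{[b-R,b]}h-\max_{[b,b+R]}h .$$

If $\Delta(b)\ge0$, then (18) and (B) give

$$h(x)\ge m-5+\tfrac34\,{\rm dist}(x,I) \tag{19}$$

to the left of $I$. If $\Delta(b)\le0$, (19) holds to the right of $I$. We choose for $b$ a zero of $\Delta$ if there is one. Otherwise we take $b=\ell-R$ if $\Delta>0$ everywhere, and $b=R$ if $\Delta<0$ everywhere. In each case (19) holds on all of $[0,\ell]\setminus I$.

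Take $y=b$. Outside $I$, (19) gives $s\ge|x-b|/2-C$. Inside $I$ we have $w\le1$, so

$$\int_I\sqrt{\phi(s)}\,|s_x|\,dx\le\int_I\sqrt w\,(|v|+2)\,dx\le C .$$

By (18), $s\ge-4-\mu R$ at some point of $I$. The divergent integral in (9) then forces $s\ge-C$ throughout $I$. Thus $w\ge ce^{\lambda|x-b|/2}$ everywhere. Since $p={\rm sgn}(x-b)$ outside $I$, the bound $F_b\le\delta$ gives (17). ∎

*Proof of the theorem.* We first turn (17) into a pointwise bound. For $t\ge t_*$, place the step $p$ at $b(t)$ and keep it fixed during $[t,t+2]$. We multiply the equation

$$v_t+v_{xxxx}=uu_x-\varepsilon u_{xx}-p''''$$

by $v$ and by $v_{xxxx}$, and integrate. This gives

$$(\|v\|^2)'+\|v_{xx}\|^2\le C(1+\|v\|^2),\qquad(\|v_{xx}\|^2)'+\|v_{xxxx}\|^2\le C(1+\|v_{xx}\|^2). \tag{20}$$

The second inequality uses (14) for $v$ and the bound $\|v\|\le C$, which follows from the first inequality and (17). The first inequality also provides a time in $[t,t+1]$ with $\|v_{xx}\|\le C$, from which we integrate the second. Hence, for $t\ge t_*+1$,

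$$|u|+|u_x|\le C,\qquad\int_t^{t+1}\|u_{xx}\|_{H^2}^2\,dt'\le C. \tag{21}$$

A bounded Lipschitz function that takes the value $k$ has a square integral of at least $c|k|^3$ nearby. So (17) and (21) give

$$|u-{\rm sgn}(x-b(t))|\le Ce^{-\gamma|x-b(t)|},\qquad\gamma=\lambda/6. \tag{22}$$

To define the position of the shock, put

$$Y=\tfrac12\big(\ell+H_{[0,1]}-H_{[\ell-1,\ell]}\big).$$

By (22) and (7), $|Y-b|\le C$ and $|Y'|\le Ce^{-\gamma\min(b,\ell-b)}$. Let $X$ be the point of $[R_1,\ell-R_1]$ nearest to $Y$, where $R_1\ge1$ is chosen below. Then $|X-b|\le C+R_1$ and $|X'|\le Ce^{-\gamma R_1}$, with $C$ independent of $R_1$.

The exponent $\gamma$ is raised to $a$ by the usual method of exponential weights [14]. Let $\chi_1$ be a smooth cutoff equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$, and put

$$Z=e^{a(X-x)}\chi_1(X-x-R_2)\,(u+1).$$

Then $Z=Z_x=0$ at the boundaries, and

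$$Z_t=(aX'+u_x)Z-\big[(\partial_x+a)+\varepsilon(\partial_x+a)^2+(\partial_x+a)^4\big]Z+q. \tag{23}$$

The term $q$ collects the derivatives of the cutoff. It is supported in a unit interval and is linear in $u+1,u_x,u_{xx},u_{xxx}$. By (21), $\int_t^{t+1}\|q\|^2dt'\le C(R_2)$.

Let $\beta$ be an upper bound for $\varepsilon+|X'|+\sup_{{\rm supp}\,Z}|u+1|$. By (22), $\beta$ is as small as we wish if we choose $R_1$ large, then $R_2$ large, and $\varepsilon$ small. We multiply (23) by $Z$, and use $\int u_xZ^2=-2\int(u+1)ZZ_x$ and (14). The result is

$$\begin{aligned}\tfrac12(\|Z\|^2)'&\le-(a+a^4-\beta)\|Z\|^2+(6a^2+\beta)\|Z\|\|Z_{xx}\|-\|Z_{xx}\|^2+\|q\|\|Z\|\\&\le-(a-8a^4-C\beta)\|Z\|^2+\|q\|\|Z\|.\end{aligned} \tag{24}$$

Since $a<1/2$, we have $a-8a^4>0$, and we fix $\beta$ so small that the last bracket is positive. At time $t_*+1$ we have $\|Z\|\le Ce^{a\ell}$. Hence $\|Z\|\le C$ after a further time $C\ell$, and the first line of (24) then bounds $\int_t^{t+1}\|Z_{xx}\|^2dt'$.

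Multiplying (23) by $Z_{xxxx}$ and interpolating the lower derivatives gives $(\|Z_{xx}\|^2)'\le C(\|Z\|^2+\|q\|^2)$. One time unit later, therefore, $\|Z_{xx}\|\le C$ and $|Z|\le C$. Together with (21), this is the first bound of (3) for $x\le X$. The symmetry $u(x)\to-u(\ell-x)$ gives it for $x\ge X$. Equation (7) then yields $|X'|\le|Y'|\le Ce^{-ad}$. The total waiting time is $CM$, which is $t_0$ in the original units. This proves (i).

For (ii), note that $|(e^{ad})'|\le C$. If $t_2-t_1\le ce^{ad(t_1)}$ with $c$ small, then $e^{ad}\ge\frac12e^{ad(t_1)}$ on $[t_1,t_2]$, and so $|X(t)-X(t_1)|\le C$ there. For odd data, $u$ stays odd by uniqueness and $h$ is even, so $X=Y=\ell/2$ at all times.

In both cases, averaging (3) gives the first bound of (4). The upper bound on $\bar u_x$ follows from (21). By the first bound and the boundary conditions, $\bar u$ rises from below $-1/2$ to above $1/2$ within a distance $C$. This gives the lower bound.

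For (iii), take $p\equiv-1$, $K$ empty and $m=m_0+t/5$, and treat every $y$ as in the case $y\le b$, with $b=\ell$. Lemmas 1–3 and (A)–(C) hold with the same proofs, since Lemma 1 uses only the left boundary and the integrals over $K$ are absent. Lemma 1 and (C) give $s\ge t/300-CM$ everywhere for $t\ge t_*$. Therefore

$$\|u+1\|^2\le2\delta\,e^{-\lambda(t/300-CM)}.$$

The estimates (20) bound $\|u_{xx}\|$ for $t\ge CM$, and (14) gives the pointwise decay. ∎

The theorem also fixes the order of the effective diffusion constant. The Burgers equation $u_t=Du_{xx}+uu_x$ has the shock $A\tanh(\kappa x)$, with $D=A/(2\kappa)$ and maximal slope $A\kappa$. In [3] this profile was fitted to the averaged pattern. We match the plateau $A=U$ and the maximal slope, which defines $D=U^2/(2\max\bar u_x)$. Then (4) gives

$$cU^{1/3}\le\kappa\le CU^{1/3},\qquad cU^{2/3}\le D\le CU^{2/3},$$

with constants independent of $L$ and of the initial condition.

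In summary, a sufficiently large inflow, whose strength is independent of the system size, sweeps the spatiotemporal chaos out of the Kuramoto-Sivashinsky equation from every initial state. For initial data of size $O(U)$, this takes a time $O(L/U)$. What remains is a single shock of height $U$ and width of order $U^{-1/3}$. For large $U$, the shock in the averaged pattern is thus neither a finite-size effect nor a consequence of special initial data. Part (iii) replaces the linear absolute stability invoked in [3] by global nonlinear stability in this range.

We have not evaluated $U_0$, and the value given by this proof would lie far above $1.622$. The chaotic range $1.3<U<1.6$ is not covered, and the question raised in [3] of whether its shocks survive as $L\to\infty$ remains open. We also do not prove that the core of the shock becomes stationary. For data without odd symmetry, the averaging time in (4) is exponentially long in the distance to the boundary, but finite.
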